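\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Inc}{Inc}
\newcommand{\Oh}{\mathcal{O}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[A quadratic bound for planar cover graphs]
{Dimension is at Most Quadratic in Height\\
for Posets with Planar Cover Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof that a poset of height $h$ with a planar
cover graph has dimension at most $96h^2$. This implies the $\Oh(h^6)$ bound of
Kozik, Micek and Trotter, and it improves the $\Oh(h^3)$ bound of Gorsky and
Seweryn.
\end{abstract}

\maketitle

\section{Introduction}

All posets considered here are finite, and we take for granted the notions of
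chain, antichain and linear extension. The \emph{height} of a poset $P$ is the
largest size of a chain in $P$. An element $y$ \emph{covers} an element $x$ when
$x<y$ and no element lies strictly between them. Joining two elements whenever
one covers the other gives the \emph{cover graph} of $P$. The \emph{dimension}
$\dim(P)$, introduced by Dushnik and Miller~\cite{DM}, is the least positive
number of linear extensions whose intersection is $P$.

Posets with planar cover graphs can have arbitrarily large
dimension~\cite{Kelly}, but Streib and Trotter~\cite{ST} showed that this
requires large height. Their theorem has since been extended to cover graphs
that:
\begin{itemize}
\item exclude an apex graph as a minor~\cite{JMMTWW};
\item exclude any fixed graph as a topological minor~\cite{Walczak,MW};
\item come from a class of bounded expansion~\cite{JMWsparse}.
\end{itemize}

In the planar case, weak coloring numbers give the bound
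$2^{\Oh(h^3)}$ for height $h$~\cite{JMOW}. Kozik, Micek and Trotter~\cite{KMT}
proved the first polynomial bound, $\Oh(h^6)$. Gorsky and Seweryn~\cite{GS}
lowered it to $\Oh(h^3)$, which to our knowledge is the best previous bound.
Their proof combines a central lemma of~\cite{KMT} with a study of Kelly
subposets and $k$-outerplanar drawings. We obtain a stronger bound by a much
shorter argument.

\begin{theorem}\label{thm:main}
Every poset $P$ of height $h$ with a planar cover graph satisfies
$\dim(P)\le 96h^2$.
\end{theorem}

Joret, Micek and Wiechert~\cite{JMWplanar} showed that no polynomial bound holds
for cover graphs that merely exclude $K_5$ as a minor. They also gave the lower
bound $2h-2$ for planar cover graphs, and a linear upper bound under the stronger
assumption that the order diagram is planar. For bounds in terms of standard
examples instead of height, see~\cite{PD1,PD2}.

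Our proof keeps the framework of~\cite{KMT}, which in turn builds on~\cite{ST}.
One reduces to incomparable pairs $(a,b)$ in which the $a$'s lie on one tree and
the $b$'s lie on another, with both trees rooted on the same face. One then
bounds the length of directed paths in an auxiliary digraph on these pairs. Two
changes account for the simplification.

First, we root the trees in an \emph{antichain}, which makes them disjoint. The
longest part of~\cite{KMT} deals with trees that intersect, and this part is no
longer needed. Neither are weak coloring numbers. Second, we do not look for
standard examples. An edge of our digraph records a single step of an alternating
cycle. The digraph then controls dimension immediately, and its paths are bounded
by counting crossings.

Section~\ref{sec:reductions} contains the background, the one topological lemma
that we use, and three reductions. Sections~\ref{sec:digraph}
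and~\ref{sec:height} settle the reduced problem, and Section~\ref{sec:closing}
discusses the remaining gap. The only result on dimension that we quote is the
alternating cycle criterion of Trotter and Moore.

\section{Background Material and Three Reductions}\label{sec:reductions}

Let $P$ be a poset. For $X\subseteq P$, put
\begin{align*}
U(X)&=\{v: x\le v\text{ for some }x\in X\},\\
D(X)&=\{v: v\le x\text{ for some }x\in X\}.
\end{align*}
We omit braces when listing the elements of $X$, and we add a subscript when the
poset has to be named. The set $X$ is an \emph{upset} if $U(X)=X$ and a
\emph{downset} if $D(X)=X$. The cover graph of an upset is an induced subgraph of
the cover graph of $P$. A non-empty set is \emph{connected} if it induces a
connected subgraph of the cover graph. When $x\le y$, there is a
\emph{witnessing path} from $x$ to $y$, that is, a path in which each vertex
after the first covers its predecessor. Hence $U(X)$ and $D(X)$ are connected
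whenever $X$ is. We identify paths with their vertex sets.

Let $\Inc(P)$ be the set of ordered pairs of incomparable elements. A
\emph{strict alternating cycle} is a sequence $((a_1,b_1),\dots,(a_k,b_k))$ of
$k\ge2$ such pairs in which
\[
a_i\le b_j\quad\text{if and only if}\quad j\equiv i+1\pmod k.
\]
In particular, the $a_i$ are distinct, and so are the $b_i$. Trotter and
Moore~\cite{TM} proved that, for $I\subseteq\Inc(P)$, some linear extension puts
$b$ below $a$ for all $(a,b)\in I$ if and only if $I$ contains no strict
alternating cycle. Accordingly, let $\dim(I)$ be the least $d\ge1$ for which $I$
has a $d$-coloring with no monochromatic strict alternating cycle. Then
$\dim(P)=\dim(\Inc(P))$. We write $\Inc(A,B)=\Inc(P)\cap(A\times B)$ and
$\dim(A,B)=\dim(\Inc(A,B))$.

The value $\dim(I)$ is the same in every subposet that contains the pairs of $I$.
(Subposets are always induced.) It is also unchanged if we pass to the dual poset
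and replace each $(a,b)$ by $(b,a)$. Two further rules follow from the
definition. Here and below, $d$ is a positive integer.
\begin{itemize}
\item[(R1)] $\dim(I\cup J)\le\dim(I)+\dim(J)$.
\item[(R2)] Let $I_1,I_2,\dots$ be disjoint subsets of $I$, each of dimension at
most $d$. If every strict alternating cycle in $I$ lies within one of them, then
$\dim(I)\le d$.
\end{itemize}

\subsection{A Crossing Lemma}

Let $T$ be a tree with root $r$ contained in a plane graph. Walk clockwise around
$T$, starting from $r$ along a chosen edge, and write $u\prec v$ when the first
visit to $u$ precedes the first visit to $v$. In this depth-first order, each
vertex forms an interval together with its descendants. For $v\ne r$, let $T(v)$
be the path in $T$ from $v$ to $r$, \emph{with $r$ removed}, and let
$T(u,v)=T(u)\cup T(v)$.

\begin{lemma}\label{lem:cross}
Let $u\prec u'\prec v\prec v'$ be vertices of $T$. Let $X$ and $X'$ be connected
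sets of vertices of the plane graph, both avoiding $r$, with $u,v\in X$ and
$u',v'\in X'$. Then $X$ meets $X'$, or $X$ meets $T(u',v')$, or $X'$ meets
$T(u,v)$.
\end{lemma}

\begin{proof}
Suppose not. The set $C=\{r\}\cup(T(u,v)\cap T(u',v'))$ spans a subtree of $T$
and avoids $X\cup X'$. Let $e,e',f,f'$ be the edges by which the tree paths from
$r$ to $u,u',v,v'$, respectively, leave $C$. By the definition of $C$, neither of
$e,f$ equals either of $e',f'$. Since descendants form intervals, $e=f$ would
force $e'=e$, and $e'=f'$ would force $f=e'$. So the four edges are distinct.

Contract the subtree on $C$ to one vertex. The four edges appear around this
vertex in the order in which the walk meets them, namely $e,e',f,f'$. The sets
$(X\cup T(u,v))-C$ and $(X'\cup T(u',v'))-C$ are connected and disjoint. They
yield a cycle through $e,f$ and a cycle through $e',f'$ that cross at the
contracted vertex and share no other point. This contradicts the Jordan curve
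theorem.
\end{proof}

\subsection{A Reduction to an Exposed Antichain}

The first step is the \emph{unfolding} technique of Streib and
Trotter~\cite{ST}. We prove it in the form that we need.

\begin{lemma}[Unfolding]\label{lem:unfold}
Suppose that, both in $P$ and in its dual, every connected downset $S$ satisfies
$\dim\bigl(D(U(S))-S,\,U(S)\bigr)\le d$. Then $\dim(P)\le2d$.
\end{lemma}

\begin{proof}
We may assume that $P$ is connected. Indeed, if each component is the
intersection of $2d$ linear extensions, then so is $P$: stack the components in
one order for the first extension and in the opposite order for the others.

Let $L_0$ consist of one minimal element. For $t\ge1$, let $L_t=U(L_{t-1})$ when
$t$ is odd and $L_t=D(L_{t-1})$ when $t$ is even. These sets are connected and
nested, and they exhaust $P$. Let $\alpha(v)$ be the least even $t$, and
$\beta(v)$ the least odd $t$, with $v\in L_t$. If $a\le b$, then
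\[
\alpha(a)\le\beta(b)+1\qquad\text{and}\qquad\beta(b)\le\alpha(a)+1.
\]
Partition $\Inc(P)$ into the set $I$ of pairs $(a,b)$ with $\alpha(a)>\beta(b)$
and the set $J$ of pairs with $\alpha(a)<\beta(b)$.

Along a strict alternating cycle in $I$, we have
$\alpha(a_i)\le\beta(b_{i+1})+1\le\alpha(a_{i+1})$ for all $i$, so equality holds
throughout. Thus the cycle lies in one of the disjoint sets
\[
I_t=\{(a,b)\in I:\alpha(a)=t+1,\ \beta(b)=t\},\qquad t\text{ odd}.
\]
For the connected downset $S=L_{t-1}$, the pairs of $I_t$ satisfy
$a\in D(U(S))-S$ and $b\in U(S)$. Hence $\dim(I)\le d$ by (R2).

In the same way, each strict alternating cycle in $J$ lies in one of the sets
\[
J_t=\{(a,b)\in J:\alpha(a)=t,\ \beta(b)=t+1\},\qquad t\text{ even}.
\]
Here $t\neq0$, since $|L_0|=1$. Applying the hypothesis in the dual to
$S=L_{t-1}$ gives $\dim(J_t)\le d$. So $\dim(J)\le d$, and (R1) finishes the
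proof.
\end{proof}

Call an antichain $Y$ of a poset \emph{exposed} if the cover graph, together with
a new vertex $r$ whose neighborhood is $Y$, is planar. The next step costs a
factor of $h$. Gorsky and Seweryn~\cite{GS} also reach their exposed setting at
linear cost, working with the layers of a drawing. We take the layers from the
order instead, so that they are antichains.

\begin{lemma}[Reduction to an exposed antichain]\label{lem:expose}
Let $P$ have height at most $h$ and a planar cover graph. Suppose that
$\dim(D_Q(Y),U_Q(Y))\le d$ whenever $Y$ is an exposed antichain of a subposet $Q$
of $P$. Then every connected downset $S$ of $P$ satisfies
\[
\dim\bigl(D(U(S))-S,\,U(S)\bigr)\le hd.
\]
\end{lemma}

\begin{proof}
Partition $U(S)-S$ into at most $h$ antichains $Y_1,Y_2,\dots$ by repeatedly
removing all minimal elements. Put
\[
K_j=S\cup Y_1\cup\dots\cup Y_{j-1}\qquad\text{and}\qquad A_j=D(Y_j)-D(K_j).
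\]
As $S$ is a downset, the sets $A_j$ cover $D(U(S))-S$. By (R1), it suffices to
fix $j$ and show that $\dim(A_j,U(S))\le d$.

Let $Q$ be the upset $P-D(K_j)$. Since $K_j$ is a downset of the subposet $U(S)$,
we have $U(S)\cap Q=U(S)-K_j=U(Y_j)$. In particular $Y_j\subseteq Q$, and
\[
D_Q(Y_j)=A_j,\qquad U_Q(Y_j)=U(S)\cap Q.
\]

For every $i$, each $y\in Y_i$ has a neighbor in $K_i$, namely its predecessor on
a witnessing path from $S$ to $y$. So $K_j$ is connected, and every element of
$Y_j$ has a neighbor in it. Contracting $K_j$ to a single vertex $r$ shows that
$Y_j$ is exposed in $Q$. Hence $\dim(A_j,U(S)\cap Q)\le d$.

Finally, a strict alternating cycle in $\Inc(A_j,U(S))$ has all its elements in
$Q$, because $b_{i+1}\ge a_i\in Q$ for all $i$. Now apply (R2).
\end{proof}

\subsection{A Reduction to the Split Case}

Let $Y$ be an exposed antichain. Take a plane drawing of the cover graph with the
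extra vertex $r$, and list $Y$ as $y_1,\dots,y_m$ in clockwise order around $r$.
For any such list and any $s$ with $1\le s<m$, we call the pair of sets
\[
A=D(y_1,\dots,y_s),\qquad B=U(y_{s+1},\dots,y_m)
\]
a \emph{split} of the poset. Splits take the place of the doubly exposed sets
of~\cite{KMT}. Their advantage is that $A\cap B=\emptyset$, since $Y$ is an
antichain.

\begin{lemma}[Reduction to splits]\label{lem:split}
If $\dim(A,B)\le d$ for every split $(A,B)$ of a poset, then
$\dim(D(Y),U(Y))\le4d$ for every exposed antichain $Y$ of that poset.
\end{lemma}

\begin{proof}
List $Y$ as above. For $a\in D(Y)$ and $b\in U(Y)$, let
\[
\lambda(a)=\min\{i:a\le y_i\},\qquad \mu(b)=\max\{i:y_i\le b\}.
\]
Let $I$ consist of the pairs in $\Inc(D(Y),U(Y))$ with $\lambda(a)<\mu(b)$. Every
pair in $\Inc(D(Y),U(Y))$ has $a\le y_i$ and $y_j\le b$ for some $i\neq j$, so it
belongs to $I$ or to the corresponding set for the mirrored drawing and the
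reversed list. It therefore suffices to prove $\dim(I)\le2d$. Define
\begin{align*}
I'&=\{(a,b)\in I:\lambda(a')\ge\lambda(a)
       \text{ for all }a'\in D(Y)\text{ with }a'\le b\},\\
I''&=\{(a,b)\in I:\mu(b')\le\mu(b)
       \text{ for all }b'\in U(Y)\text{ with }a\le b'\}.
\end{align*}

We claim that $I=I'\cup I''$. Otherwise there are $(a,b)\in I$, $a'\le b$ and
$b'\ge a$ with $\lambda(a')<\lambda(a)<\mu(b)<\mu(b')$. Call these four indices
$i<j<k<\ell$. The set $X=D(y_i,b)$ is connected through $a'$ and contains
$y_i,y_k$. The set $X'=U(a,y_\ell)$ is connected through $b'$ and contains
$y_j,y_\ell$. The two sets are disjoint, since $a\not\le y_i$, $a\not\le b$,
$y_\ell\not\le y_i$ and $y_\ell\not\le b$. This contradicts
Lemma~\ref{lem:cross}, applied to the star with center $r$.

Along a strict alternating cycle in $I'$, we have
$\lambda(a_i)\ge\lambda(a_{i+1})$ for all $i$, so $\lambda(a_i)$ is constant. The
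pairs of $I$ with $\lambda(a)=s$ all lie in $\Inc(A,B)$ for the split at $s$.
Hence $\dim(I')\le d$ by (R2). Likewise $\mu(b_i)$ is constant along a strict
alternating cycle in $I''$, and the pairs of $I$ with $\mu(b)=s+1$ lie in
$\Inc(A,B)$ for the split at $s$. Hence $\dim(I'')\le d$.
\end{proof}

The dual of a split is again a split, with $A$ and $B$ exchanged. So the three
reductions combine as follows.

\begin{corollary}\label{cor:reduction}
Suppose that $\dim(A,B)\le d$ for every split $(A,B)$ of every poset of height at
most $h$. Then every poset of height $h$ with a planar cover graph has dimension
at most $8hd$.
\end{corollary}

\section{Long Directed Paths in the Split Case}\label{sec:digraph}

For this section and the next, fix a split $(A,B)$ of a poset $P$, along with the
antichain $Y=\{y_1,\dots,y_m\}$ and the drawing that define it. The height of $P$
will not be used until Section~\ref{sec:height}.

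Build a tree $T$ on $\{r\}\cup A\cup B$ by choosing parents. The parent of an
element of $Y$ is $r$. The parent of $a\in A-Y$ is any element of $A$ that covers
$a$, and the parent of $b\in B-Y$ is any element of $B$ covered by $b$. Let
$\prec$ be the depth-first order of $T$ that starts with the edge $ry_1$. Apart
from Lemma~\ref{lem:cross}, we use only the following facts.
\begin{itemize}
\item $A$ is a downset, $B$ is an upset, and $a\prec b$ for all $a\in A$ and
$b\in B$.
\item For $a\in A$, the path $T(a)$ is a chain in $A\cap U(a)$.
\item For $b\in B$, the path $T(b)$ is a chain in $B\cap D(b)$.
\end{itemize}

Define a digraph $H$ on $\Inc(A,B)$ by placing an edge from $(a,b)$ to $(a',b')$
when
\begin{itemize}
\item[(i)] $(a',b')$ immediately follows $(a,b)$ on some strict alternating cycle
in $\Inc(A,B)$, so that in particular $a\le b'$; and
\item[(ii)] $a\prec a'$ and $b\prec b'$.
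\end{itemize}
By (ii), $H$ is acyclic. Let $\rho$ be the largest number of vertices on a
directed path in $H$, with $\rho=1$ if $H$ has no vertices.

The setting has a symmetry: pass to the dual poset, exchange $A$ and $B$, and
reverse $\prec$. This preserves the three facts above and the statement of
Lemma~\ref{lem:cross}, and it reverses the edges of $H$.

\begin{lemma}\label{lem:color}
$\dim(A,B)\le\rho$.
\end{lemma}

\begin{proof}
Color each pair by the largest number of vertices on a directed path ending at
it. The ends of an edge get different colors, so it suffices to find an edge of
$H$ in every strict alternating cycle $((a_1,b_1),\dots,(a_k,b_k))$ in
$\Inc(A,B)$.

Rotate the indices so that $a_1$ is the $\prec$-least of the $a_i$. If
$b_1\prec b_2$, then there is an edge from $(a_1,b_1)$ to $(a_2,b_2)$. Otherwise
$a_1\prec a_k\prec b_2\prec b_1$. Apply Lemma~\ref{lem:cross} to witnessing paths
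from $a_1$ to $b_2$ and from $a_k$ to $b_1$. Either the first path meets
$U(a_k)\cup D(b_1)$ or the second meets $U(a_1)\cup D(b_2)$. In both cases
$a_k\le b_2$ or $a_1\le b_1$, contrary to strictness.
\end{proof}

The next statement is a variant of an observation in~\cite[Section~4]{KMT}, that
a witnessing path cannot skip a branch of the tree.

\begin{proposition}\label{pro:between}
Let $(a,b)$ and $(a',b')$ be joined by an edge of $H$, in either direction, and
let $v\in A$ satisfy $a\le v$. If $a\prec a'\prec v$ or $v\prec a'\prec a$, then
$a'\le v$.
\end{proposition}

\begin{proof}
The two pairs lie on a common strict alternating cycle, so there is $c\in B$ with
$a'\le c$ and $a\not\le c$. Let $X$ and $X'$ be witnessing paths from $a$ to $v$
and from $a'$ to $c$. Their ends alternate in $\prec$, because $c$ comes after
all of $A$. The sets $X\cup T(a,v)\subseteq U(a)$ and
$X'\cup T(c)\subseteq D(c)$ are disjoint. So Lemma~\ref{lem:cross} forces $X$ to
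meet $T(a')$, and this gives $a'\le v$.
\end{proof}

From now on, consider a directed path $((a_1,b_1),\dots,(a_{n+1},b_{n+1}))$ in
$H$ with $n\ge1$. Thus
\[
a_1\prec\dots\prec a_{n+1}\prec b_1\prec\dots\prec b_{n+1}.
\]
For $1\le i\le n$, fix a witnessing path $W_i$ from $a_i$ to $b_{i+1}$.

\begin{proposition}\label{pro:once}
Each element of $A\cup B$ lies on at most one of $W_1,\dots,W_n$.
\end{proposition}

\begin{proof}
By symmetry, it suffices to consider $v\in A$. Suppose that $v$ lies on $W_i$ and
$W_k$, where $i<k$. Then $a_i\le v$, $a_k\le v$ and $v\le b_{i+1}$. We show that
$a_{i+1}\le v$, which gives the contradiction $a_{i+1}\le b_{i+1}$.

This is clear if $v=a_{i+1}$. If $a_{i+1}\prec v$, it follows from $a_i\le v$ by
Proposition~\ref{pro:between}. If $v\prec a_{i+1}$, start from $a_k\le v$ and use
that proposition repeatedly to get $a_j\le v$ for $j=k-1,\dots,i+1$.
\end{proof}

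\section{Consequences of Bounded Height}\label{sec:height}

We keep the notation of Section~\ref{sec:digraph} and now assume that $P$ has
height at most $h$.

\begin{lemma}\label{lem:length}
$\rho\le12h$.
\end{lemma}

Theorem~\ref{thm:main} follows from this lemma. Indeed, Lemma~\ref{lem:color}
then gives $\dim(A,B)\le12h$ for every split, and Corollary~\ref{cor:reduction}
gives the bound $8h\cdot12h=96h^2$.

Height enters through a single observation. Each path $T(v)$ is a chain in
$A\cup B$, so Proposition~\ref{pro:once} yields:
\begin{equation}\label{eq:few}
\text{at most $2(h-1)$ of the paths $W_j$ meet $T(u,v)-\{u,v\}$.}
\end{equation}
Note also that, by the same proposition, no $W_j$ contains an end of another.

\begin{proposition}\label{pro:close}
If $i<k$ and $W_i$ meets $W_k$, then $k-i\le4(h-1)$.
\end{proposition}

\begin{proof}
Let $w$ be a common vertex. By Proposition~\ref{pro:once}, $w\notin A\cup B$.
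Hence the connected set $D(w)$ contains $a_i,a_k$ and avoids $B$, while the
connected set $U(w)$ contains $b_{i+1},b_{k+1}$ and avoids $A$. Each of the $k-i$
indices $j$ with $i<j\le k$ satisfies $a_j\not\le w$ or $w\not\le b_j$.

Suppose that $a_j\not\le w$. Then $j<k$, so
$a_i\prec a_j\prec a_k\prec b_{j+1}$. The set $D(w)$ avoids $U(a_j)\cup B$, which
contains both $W_j$ and $T(a_j,b_{j+1})$. By Lemma~\ref{lem:cross}, $W_j$ meets
$T(a_i,a_k)$. By~\eqref{eq:few}, there are at most $2(h-1)$ such $j$.

Suppose that $w\not\le b_j$. Then $j>i+1$, so
$a_{j-1}\prec b_{i+1}\prec b_j\prec b_{k+1}$. The set $U(w)$ avoids
$A\cup D(b_j)$, which contains both $W_{j-1}$ and $T(a_{j-1},b_j)$. Thus
$W_{j-1}$ meets $T(b_{i+1},b_{k+1})$, and again there are at most $2(h-1)$
such $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:length}]
For $1\le i<k\le n$, we have $a_i\prec a_k\prec b_{i+1}\prec b_{k+1}$. By
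Lemma~\ref{lem:cross}, one of the following holds:
\begin{itemize}
\item[(i)] $W_i$ meets $W_k$;
\item[(ii)] $W_i$ meets $T(a_k,b_{k+1})$, or $W_k$ meets $T(a_i,b_{i+1})$.
\end{itemize}
By Proposition~\ref{pro:close}, at most $4(h-1)n$ pairs $i<k$ satisfy (i).
Applying~\eqref{eq:few} to each of the $n$ sets $T(a_j,b_{j+1})$ shows that at
most $2(h-1)n$ pairs satisfy (ii). Therefore
\[
\binom n2\le6(h-1)n,
\]
and the directed path has $n+1\le12(h-1)+2\le12h$ vertices. This proves the
lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

The largest dimension of a poset of height $h$ with a planar cover graph lies
between $2h-2$ and $96h^2$. Whether it is linear in $h$, a question raised
in~\cite{JMWplanar,KMT,GS}, remains open.

For splits, the linear bound is optimal up to a constant factor, as a variant of
Kelly's construction~\cite{Kelly} shows. Take chains $p_0<\dots<p_n$ and
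$q_n<\dots<q_0$. For $1\le i\le n$, add $a_i$ below $p_i$ and $q_{i-1}$, and add
$b_i$ above $p_{i-1}$ and $q_i$. The height is $n+1$, and $a_i\le b_j$ exactly
when $i\ne j$. Draw the path $p_n\cdots p_0\,r\,q_0\cdots q_n$ on a line, with
the $a_i$ on one side and the $b_i$ on the other. This shows that
$(D(q_0),U(p_0))$ is a split, and its dimension is at least $n$.

Lemmas~\ref{lem:unfold} and~\ref{lem:split} lose only constant factors. So the
one step at which the order of magnitude might be improved is
Lemma~\ref{lem:expose}, where each antichain $Y_j$ receives its own set of
colors.

\end{document}
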